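\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Psef}{PsEff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\TG}{TG}
\DeclareMathOperator{\NZ}{NZ}
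\newcommand{\bb}{\mathbb}
\newcommand{\cL}{\mathscr L}
\newcommand{\cA}{\mathscr A}
\newcommand{\cO}{\mathscr O}
\newcommand{\cV}{\mathscr V}
\newcommand{\h}{\mathrm H}
\newcommand{\eps}{\varepsilon}

\title{Seshadri and Kleiman criteria for tensor-generating line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a line bundle $\cL$ on a proper scheme over an algebraically closed field is $\otimes$-generating if and only if $|\cL\cdot C|\geq\eps\mult_xC$ for some $\eps>0$ and all pointed curves $(C,x)$. It follows that on a projective or smooth proper variety, the $\otimes$-generating cone is the interior of the set of classes with nonzero degree on every curve. The main step is a Seshadri criterion for bigness that assumes no nefness and holds in every characteristic. We also extend the two toric criteria of Ito--Zeng--Zeng. The reduction to invariant subvarieties holds for every action of a connected linear algebraic group, and nonzero degree on all curves suffices on unirational varieties of complexity at most one, but not without either hypothesis. Finally, we answer one of their questions with a smooth proper toric fourfold of Picard number four that has no $\otimes$-generating line bundle.
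\end{abstract}

\tableofcontents

\section{Introduction}

A line bundle $\cL$ on a noetherian scheme $X$ is \emph{$\otimes$-generating} when no proper thick subcategory of $\Perf(X)$ contains all the powers $\cL^{\otimes m}$, $m\in\bb Z$. Ito \cite{Ito25} used this weakening of ampleness to extend the Bondal--Orlov reconstruction theorem. Ito and Olander \cite{IO25} then proved a Nakai--Moishezon criterion for it: on a proper scheme, $\cL$ is $\otimes$-generating exactly when it is big or anti-big on each subvariety. For proper toric varieties, Ito, Zeng and Zeng found two simpler tests. It is enough to check the orbit closures \cite[Theorem 1.1]{IZZ26}, and it is also enough to check that $\cL$ has nonzero degree on every curve \cite[Theorem 1.3]{IZZ26}. The second test fails on general varieties, as Mumford's strictly nef line bundle shows.

In this paper, we find the curve criterion that is valid on every proper scheme, and we carry the two toric tests over to much larger classes of varieties with group action.

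The ground field $k$ is algebraically closed of any characteristic, and curves are integral. Since $\otimes$-generation is invariant under field extension \cite[Lemma 2.5]{IO25}, the criteria apply over an arbitrary field after passing to its algebraic closure.

\begin{theorem}[Corollary \ref{cor:seshadri}, Theorem \ref{thm:kleiman}]\label{thm:A}
Let $X$ be a proper scheme over $k$ and $\cL$ a line bundle on $X$. The following are equivalent.
\begin{enumerate}
\item $\cL$ is $\otimes$-generating.
\item There is $\eps>0$ such that $|\cL\cdot C|\geq\eps\mult_xC$ for every curve $C\subseteq X$ and every $x\in C$.
\end{enumerate}
If $\Perf(X)$ is generated by line bundles, for instance if $X$ is projective or $\bb Q$-factorial, these are equivalent to:
\begin{enumerate}[start=3]
\item The class of $\cL$ is an interior point of $\{\xi\in N^1(X)_{\bb R}\mid \xi\cdot C\neq0\text{ for every curve }C\subseteq X\}$.
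\end{enumerate}
If $X$ carries an ample line bundle $\cA$, they are also equivalent to:
\begin{enumerate}[start=4]
\item There is $\eps>0$ such that $|\cL\cdot C|\geq\eps\,(\cA\cdot C)$ for every curve $C\subseteq X$.
\end{enumerate}
\end{theorem}

Thus the ampleness criteria of Seshadri and Kleiman \cite[\S1.4]{Laz04} become criteria for $\otimes$-generation once degrees are replaced by their absolute values. The hypothesis for (iii) holds whenever $X$ has a $\otimes$-generating line bundle at all. We prove the equivalence of (i) and (ii) more generally for finitely generated subgroups of $\Pic(X)$.

The difficult implication is from (ii) to (i). The classical proof uses nefness to convert an inequality on curves into a bound for the top self-intersection number. Here $\cL$ may have degrees of both signs, and that number does not detect bigness. Our substitute is the following result.

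\begin{theorem}[Theorem \ref{thm:big}]\label{thm:B}
Suppose that $k$ is uncountable. A line bundle $\cL$ on a proper variety $X$ is big or anti-big if and only if, for a very general point $x\in X$,
\[
\inf_{C\ni x}\frac{|\cL\cdot C|}{\mult_xC}>0 .
\]
\end{theorem}

For nef line bundles this is a standard property of Seshadri constants \cite[\S5.1]{Laz04}. Outside the nef cone, bigness is detected by the moving Seshadri constants of \cite{Nak03,ELMNP09} and by the successive minima of Ambro and A.~Ito \cite{AI20}. These invariants are defined through linear systems and disregard the fixed part, whereas the fixed part contributes to $\cL\cdot C$. For this reason Theorem \ref{thm:B}, unlike its nef case, is false at special points (Example \ref{ex:special}). The key step is Proposition \ref{prop:key}: if all ample perturbations of a class have sections vanishing to a fixed positive order at a very general point, then they have such sections along a prime divisor through that point. Its proof uses the technique of differentiating sections, as in Ein--K\"uchle--Lazarsfeld \cite{EKL95}, and a count of sections by a flag valuation, as in \cite{LM09}; compare also the counting of jets in \cite{AI20}.

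Our next result concerns group actions. The \emph{complexity} of a $G$-variety $X$ is the transcendence degree of $k(X)^B$, where $B\subseteq G$ is a Borel subgroup. Following \cite{IO26}, $\cL$ is \emph{nowhere torsion} if it does not become torsion under any finite morphism from a normal projective curve.

\begin{theorem}[Theorems \ref{thm:invariant} and \ref{thm:complexity}]\label{thm:C}
Let a connected linear algebraic group $G$ act on a variety $X$, not necessarily proper or normal, and let $\cL$ be a line bundle on $X$.
\begin{enumerate}
\item $\cL$ is $\otimes$-generating if and only if it is big or anti-big on every $G$-stable subvariety.
\item Suppose that $B$ has finitely many orbits on $X$, or that $G$ is reductive and $X$ is unirational of complexity at most one. Then $\cL$ is $\otimes$-generating if and only if it has nonzero degree on every complete curve, if and only if it is nowhere torsion. In the first case it is enough to test rational curves.
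\end{enumerate}
\end{theorem}

For proper toric varieties, this gives back the two tests of \cite{IZZ26}. Part (ii) also covers non-proper toric varieties, spherical varieties, Schubert varieties, and rational varieties with a torus action of complexity one. Its conclusion fails for an irrational surface of complexity one, for a rational surface of complexity two, and for a smooth Mori dream threefold of Picard number two (Section \ref{subsec:sharp}).

Lastly, we answer \cite[Question 5.12]{IZZ26}.

\begin{theorem}[Theorem \ref{thm:fourfold}]\label{thm:D}
There is a smooth proper toric fourfold of Picard number $4$ with no $\otimes$-generating line bundle. Both numbers are minimal among smooth proper toric varieties.
\end{theorem}

Section \ref{sec:prelim} recalls the results of Ito--Olander and proves two lemmas on big classes and curves. Theorem \ref{thm:B} is proved in Section \ref{sec:big}, Theorem \ref{thm:A} in Section \ref{sec:curves}, and Theorem \ref{thm:C} in Section \ref{sec:groups}. Section \ref{sec:examples} contains the counterexamples and the proof of Theorem \ref{thm:D}.

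\section{Preliminaries}\label{sec:prelim}

Schemes are separated and of finite type over $k$, varieties are integral, and subvarieties are closed. Points are closed unless stated otherwise. We write $\mult_xC$ for the Hilbert--Samuel multiplicity of a curve $C$ at $x$.

\subsection{Bigness and \texorpdfstring{$\otimes$}{tensor}-generation}\label{subsec:IO}

As in \cite[\S2.2]{IO25}, a line bundle $\cL$ on a variety $Z$ is \emph{big} if some section $s$ of a positive power of $\cL$ has nonempty affine non-vanishing locus $Z_s$. It is \emph{anti-big} if $\cL^{-1}$ is big. We use the following facts from \cite[Lemmas 2.8, 2.9, 2.12 and 2.13]{IO25}. For $\cL$ to be big, it suffices that $Z_s$ admit a dominant generically finite morphism to an affine variety. For proper $Z$, the notion is the usual one. Bigness is preserved by pullback along dominant generically finite morphisms, and it descends along proper birational morphisms.

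\begin{theorem}[{\cite[Theorems 1.2 and 1.6, Corollary 1.3]{IO25}}]\label{thm:IO}
Let $X$ be a scheme. A finitely generated subgroup of $\Pic(X)$ classically generates $\Perf(X)$ if and only if, for each subvariety $Z\subseteq X$, some element of the subgroup is big on $Z$. Moreover, whether a line bundle is $\otimes$-generating is unchanged by taking a nonzero power or by pulling back along a finite surjective morphism.
\end{theorem}

Let $Z$ be a proper variety. A class in $N^1(Z)_{\bb R}$ is \emph{big} if it is a positive combination of big line bundles, or equivalently if it becomes big on a projective birational model. Big classes form an open convex cone. Bigness of a class is unchanged by surjective generically finite pullback between proper varieties and by extension of the ground field. On a point, the zero class is big.

\subsection{Big classes and curves}

\begin{lemma}\label{lem:easy}
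Let $Z$ be a proper variety and $\xi,\eta\in N^1(Z)_{\bb R}$, with $\xi$ big. There are $c>0$ and a closed subset $Z'\subsetneq Z$ such that
\[
\mult_xC+|\eta\cdot C|\leq c\,(\xi\cdot C)
\]
for every curve $C\not\subseteq Z'$ and every $x\in C$.
\end{lemma}

\begin{proof}
A big class is nonnegative on all curves not contained in a suitable proper closed subset. Applying this to $c\xi\pm\eta$ for $c\gg0$ bounds $|\eta\cdot C|$. As $\eta$ is arbitrary, it remains to bound $\mult_xC$ by a multiple of $\cL\cdot C$ for one big line bundle $\cL$.

Choose $g_1,\dots,g_l\in k(Z)$ containing generators of the coordinate rings of a finite affine open cover of $Z$. Since $\cL$ is big, we can write $g_j=t_j/t$ with $t,t_j\in\h^0(Z,\cL^{\otimes m})$ for some $m>0$. Suppose that $t|_C\neq0$ and $x\in C$. Some $g_j$ is regular at $x$ and nonconstant on $C$, and then
\[
\mult_xC\leq\operatorname{length}\cO_{C,x}/(g_j-g_j(x))\leq\deg(g_j|_C)\leq m\,(\cL\cdot C).\qedhere
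\]
\end{proof}

We also need a form of the duality of \cite{BDPP13} that involves single curves and not sums of curves. It follows from the differentiability of the volume, due to Boucksom--Favre--Jonsson \cite{BFJ09} in characteristic zero and to Cutkosky \cite[\S\S4--5]{Cut15} over any field. The statement is as follows. On a projective variety $X$ of dimension $n$, the function $\vol$ is continuous on $N^1(X)_{\bb R}$ and is of class $C^1$ on the big cone. Its differential at a big class $P$ is $n\langle P^{n-1}\rangle\in N_1(X)_{\bb R}$. The positive product $\langle P^{n-1}\rangle$ is by construction a limit of classes $\pi_*(H_1\cdots H_{n-1})$, where $\pi\colon X'\to X$ is birational, $X'$ is projective, and the $H_i$ are nef. The variational argument below is in the spirit of Lehmann--Xiao \cite{LX19}, whose results contain the smooth case.

\begin{lemma}\label{lem:density}
Let $X$ be a projective variety of dimension $n\geq2$ and $U\subseteq X$ a dense open subset. Every class in the dual cone $\Psef(X)^\vee$ is a limit of classes $t[C]$, where $t>0$ and $C$ is a curve meeting $U$.
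\end{lemma}

\begin{proof}
The cone $\Psef(X)$ contains no line, so it suffices to treat a class $\alpha$ in the interior of its dual. The slice $\{\xi\in\Psef(X)\mid\xi\cdot\alpha=1\}$ is compact. The volume attains its maximum there at a class $P$, which is big because the maximum is positive. Hence $\langle P^{n-1}\rangle$ is proportional to $\alpha$, and by homogeneity the factor is $\vol(P)>0$. In the classes $\pi_*(H_1\cdots H_{n-1})$ above, we may perturb the $H_i$ to be ample and rational. By Bertini's theorem, such a class is a positive multiple of the class of a curve meeting $U$.
\end{proof}

\section{A Seshadri criterion for bigness}\label{sec:big}

In this section, $k$ is uncountable and we prove Theorem \ref{thm:B}. Duality turns the inequality on curves into sections that vanish to high order at a very general point. We pass from that point to a divisor through it, and then use induction on the dimension.

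\subsection{Generic points and derivatives}\label{subsec:setup}

Until Section \ref{subsec:proofbig}, $X$ is a normal projective variety of dimension $n\geq2$. Choose finitely many Cartier divisors spanning $N^1(X)_{\bb R}$. Choose an effective ample Cartier divisor $A$ whose support contains their supports and whose complement $U$ admits an \'etale morphism $z=(z_1,\dots,z_n)\colon U\to\bb A^n$. Let $\mathcal D$ be the group generated by these divisors and $A$. For $M\in\mathcal D$, we regard $\h^0(M):=\h^0(X,\cO_X(M))$ as a subspace of $\cO(U)$.

Fix a countable algebraically closed subfield $k_0\subset k$ over which all these data are defined. A point of $X$ is \emph{$k_0$-generic} if it lies in no proper closed subset defined over $k_0$. A very general point is $k_0$-generic, and every $k_0$-generic point lies in $U$.

Let $K=k(X)$. There is a unique $k$-algebra homomorphism
\[
\theta\colon K\to K[[T_1,\dots,T_n]],\qquad\theta(f)=\sum_{\alpha\in\bb N^n}(\partial^\alpha f)\,T^\alpha,
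\]
with constant term the identity and $\theta(z_i)=z_i+T_i$. The Hasse derivatives $\partial^\alpha$ preserve $\cO(U)$. For a subvariety $V\neq X$ meeting $U$, let $\ord_V$ be the order function of the regular local ring $\cO_{X,V}$. The order of $f\in\cO(U)$ along $V$ equals its order at a general point of $V$, so Taylor expansion gives
\begin{equation}\label{eq:order}
\ord_Vf=\min\{|\alpha|\mid(\partial^\alpha f)|_V\neq0\},\qquad\ord_V\partial^\alpha f\geq\ord_Vf-|\alpha| .
\end{equation}

\begin{lemma}\label{lem:derivative}
There is an integer $c>0$ such that $\partial^\alpha\h^0(M)\subseteq\h^0(M+c|\alpha|A)$ for all $M\in\mathcal D$ and all $\alpha$.
\end{lemma}

\begin{proof}
Let $v$ be the valuation of a component of $A$, with valuation ring $R$ and uniformizer $\varpi$. It suffices to find $c$ such that $v(\partial^\alpha f)\geq v(f)-c|\alpha|$ for all $f$ and $\alpha$. This is a form of Eisenstein's theorem on algebraic power series.

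The series $\sum a_\alpha T^\alpha$ for which there is $c$ with $v(a_\alpha)\geq-c|\alpha|$ for all $\alpha\neq0$ form the local ring $\mathcal R=\bigcup_cR[[T/\varpi^c]][1/\varpi]$, with residue field $K$. This ring is henselian. Indeed, suppose that the reduction of $Q\in\mathcal R[Y]$ has a simple root $y_0$, with derivative $u\in K^\times$ there. For $b\gg0$ and then $c\gg0$, the polynomial $Q(y_0+\varpi^bY)/(u\varpi^b)$ has coefficients in $R[[T/\varpi^c]]$, and Hensel's lemma for the ideal generated by the $T_i/\varpi^c$ applies to it. Now $\theta(k(z))\subseteq\mathcal R$ and $K/k(z)$ is finite separable, so $\theta(K)\subseteq\mathcal R$.

Write $R$ as a localization of $k[g_1,\dots,g_l]$ with $g_1=\varpi$ and all $g_i\neq0$. For large $c$, the homomorphism $\theta_c(f)=\sum\varpi^{c|\alpha|}(\partial^\alpha f)T^\alpha$ sends each $g_i$ into $g_iR[[T]]^\times$. A series in $R[[T]]$ with unit constant term is a unit, so $\theta_c(R)\subseteq R[[T]]$. Writing $f\in K^\times$ as a unit of $R$ times a power of $\varpi$, we get $\theta_c(f)\in fR[[T]]$, as required.
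\end{proof}

A subvariety through a $k_0$-generic point is a very general member of a covering family, in the following precise sense.

\begin{lemma}\label{lem:family}
Let $V\subset X$ be a subvariety of codimension $r\geq1$ containing a $k_0$-generic point. There are a countable algebraically closed field $k_0\subseteq k_1\subset k$, a normal projective variety $S$ of dimension $r$ and a subvariety $X'\subseteq X\times S$ of dimension $n$, both defined over $k_1$, and a $k_1$-generic point $y\in S$, with the following properties.
\begin{enumerate}
\item The projection $p\colon X'\to X$ is surjective, and the scheme-theoretic fiber of $f\colon X'\to S$ over $y$ is $F:=V\times\{y\}$.
\item $S$ is smooth at $y$. On a neighborhood of the generic point of $F$, the morphism $f$ is smooth and $p$ is quasi-finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Subscripts denote models over subfields of $k$. The variety $V$ has a geometrically integral model $V_L\subset X_L$ over a subfield $L$ that is finitely generated over $k_0$. By hypothesis $V_L$ dominates $X_{k_0}$, so its function field $\Omega$ is the compositum of $L$ and $k_0(X_{k_0})$. Choose a transcendence basis $t$ of $\Omega$ over $k_0(X_{k_0})$ consisting of elements of $L$. Then $V_L$ dominates $X_{k_0(t)}$, and $\Omega$ has transcendence degree $n$ over $k_0(t)$. Hence $L$ has transcendence degree $r$ over $k_0(t)$.

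Let $k_1$ be the algebraic closure of $k_0(t)$ in $k$, and set $L_1=Lk_1$. Since $k_1/k_0(t)$ is algebraic, $V_{L_1}$ dominates $X_{k_1}$. Take a normal projective model $S_{k_1}$ of $L_1/k_1$, and let $X'_{k_1}$ be the closure of $V_{L_1}$ in $X_{k_1}\times S_{k_1}$. Extend scalars to $k$, and let $y$ be the point given by $L_1\subset k$. This gives (i). The conditions in (ii) hold on dense open subsets of $S_{k_1}$ and $X'_{k_1}$, because the generic fiber $V_{L_1}$ is geometrically integral. Now $y$ and the generic point of $F$ map to the generic points of $S_{k_1}$ and $X'_{k_1}$, which proves (ii).
\end{proof}

\subsection{From a point to a divisor}

Fix a pseudoeffective class $\xi\in N^1(X)_{\bb R}$. We write $M>\xi$ if $M\in\mathcal D\otimes\bb Q$ and $M-\xi$ is ample. Whenever we write $\h^0(mM)$, it is understood that $m$ is a positive integer with $mM\in\mathcal D$. The second invariant below is a variant of the Nakayama constant of \cite{Leh13}.

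\begin{definition}
For a subvariety $V\neq X$ meeting $U$ and for $M>\xi$, set
\[
w(M;V)=\sup\Bigl\{\frac{\ord_Vs}m\Bigm|0\neq s\in\h^0(mM)\Bigr\},\qquad\varsigma(\xi;V)=\inf_{M>\xi}w(M;V).
\]
\end{definition}

If $M'-M$ is ample, then multiplying sections shows $w(M;V)\leq w(M';V)$. The infimum may therefore be taken over those $M>\xi$ lying in any given neighborhood of $\xi$.

\begin{lemma}\label{lem:cut}
Let $V\subset X$ be a subvariety of codimension $r\geq1$ meeting $U$. Suppose that $\varsigma(\xi;V)>2\delta>0$, and that $\varsigma(\xi;W)=0$ for every subvariety $W$ with $V\subsetneq W\subsetneq X$. Then for each $M>\xi$ there are $m$ and $s_1,\dots,s_r\in\h^0(mM)$ that form a system of parameters of $\cO_{X,V}$ and satisfy $\ord_Vs_i\geq\delta m$.
\end{lemma}

\begin{proof}
Set $H_m=\{s\in\h^0(mM)\mid\ord_Vs\geq\delta m\}$, so that $H_mH_{m'}\subseteq H_{m+m'}$. We claim that for each subvariety $W\supsetneq V$, some element of some $H_m$ is nonzero on $W$. For $W=X$ this is immediate.

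Let $W\neq X$, and let $c$ be as in Lemma \ref{lem:derivative}. Choose a rational number $0<\eta<\delta$ with $M-c\eta A>\xi$. Since $\varsigma(\xi;W)=0$, there is $M'>\xi$ such that $w(M';W)<\eta$ and $M-c\eta A-M'$ is ample. Take $0\neq s\in\h^0(mM')$ with $\ord_Vs\geq2\delta m$. Then $j:=\ord_Ws<\eta m$. By \eqref{eq:order} and Lemma \ref{lem:derivative}, a derivative of $s$ of order $j$ is a section
\[
s'\in\h^0(mM'+cjA)\quad\text{with}\quad s'|_W\neq0,\quad\ord_Vs'\geq\delta m .
\]
The $\bb Q$-divisor $mM-mM'-cjA$ is ample, so for divisible $l$ its $l$-th multiple has a section $a$ with $a|_W\neq0$. The element $a(s')^l\in H_{lm}$ proves the claim.

By noetherianity, for some $m$ the only common zero of $H_m$ in $\Spec\cO_{X,V}$ is the closed point. Any $r$ general elements of this $H_m$ form a system of parameters.
\end{proof}

\begin{prop}\label{prop:key}
Let $x$ be a $k_0$-generic point with $\varsigma(\xi;x)>0$. Then there is a prime divisor $W\ni x$ with $\varsigma(\xi;W)>0$.
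\end{prop}

\begin{proof}
Let $V\ni x$ be maximal among the subvarieties other than $X$ with $\varsigma(\xi;V)>0$. Let $r$ be its codimension, and fix $0<2\delta<\varsigma(\xi;V)$. Apply Lemma \ref{lem:family} to $V$.

Local coordinates $y_1,\dots,y_r$ of $S$ at $y$ form a regular system of parameters of $\cO_{X',F}$. Let $F_i\subset X'$ be the subvariety defined by the prime ideal $(y_1,\dots,y_i)$ of this ring. The flag $F_1\supset\dots\supset F_r=F$ defines a lexicographic valuation
\[
\nu=(\nu_1,\dots,\nu_r)\colon k(X')^\times\to\bb Z^r
\]
with residue field $k(V)$. Its restriction to $k(S)$ has residue field $k$. Since $p$ is quasi-finite at the generic point of $F$, the image $W:=p(F_1)$ is a prime divisor containing $V$. On $k(X)$ we have $\nu_1=e\ord_W$ for an integer $e\geq1$.

Fix $M_0\in\mathcal D$ with $M_0>\xi$. By the boundedness of Okounkov bodies \cite[Lemma 1.10]{LM09}, applied to $p^*M_0$ and a completion of our flag, there is $b>0$ such that $0\leq\nu_i(s)\leq bm$ for all nonzero $s\in\h^0(mM_0)$. Now take any $M>\xi$ with $M_0-M$ ample. The same bound holds on $\h^0(mM)$, as one sees by multiplying a power of a section by a section of a multiple of $M_0-M$. We will bound $w(M;W)$ from below independently of $M$. Let $\rho(m)$ be the dimension of the image of $\h^0(mM)$ in $k(V)$.

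\emph{An upper bound for the number of sections.} The space $\h^0(mM)$ has a basis defined over $k_1$. The fiber $F$ is obtained from the generic fiber of $X'_{k_1}\to S_{k_1}$ by field extension, so the span of this basis over $k_1(S_{k_1})$ has dimension $\rho(m)$. Hence $\h^0(mM)$ spans a $k(S)$-subspace of $k(X')$ of dimension at most $\rho(m)$.

Consider sections with a common value of $\nu$ whose leading coefficients in $k(V)$ are linearly independent over $k$. They are linearly independent over $k(S)$: otherwise we divide a relation by a coefficient of smallest valuation and pass to leading coefficients. So each graded piece of the filtration of $\h^0(mM)$ by $\nu$ has dimension at most $\rho(m)$. Counting the possible values of $\nu$ gives
\begin{equation}\label{eq:upper}
\dim\h^0(mM)\leq\bigl(em\,w(M;W)+1\bigr)(bm+1)^{r-1}\rho(m).
\end{equation}

\emph{A lower bound for the number of sections.} Write $R=\cO_{X,V}$. The divisor $M$ is big and defined over $k_0$, so a multiple of it has a section $s_0$, defined over $k_0$, with $X_{s_0}$ nonempty and affine. Since $x\in X_{s_0}$, the function $s_0$ is a unit of $R$, and $R$ is a localization of $\cO(X_{s_0})$. Take $s_1,\dots,s_r$ from Lemma \ref{lem:cut}. After passing to powers, we may assume that $s_0,\dots,s_r\in\h^0(m_0M)$ for a common $m_0$, with $\ord_Vs_i\geq\delta m_0$ for $i\geq1$.

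Let $I=(s_1,\dots,s_r)\subset R$. As $R$ is regular, the length $\ell$ of $R/I$ is the multiplicity of $I$, so $\ell\geq(\delta m_0)^r$. Choose a composition series $R=J_0\supset\dots\supset J_\ell=I$ and elements $g_i\in J_{i-1}\setminus J_i$. Let $m=jm_0$ with $j\gg0$. After multiplying the $g_i$ by units, we may assume that they lie in $\h^0(mM)$. Choose $a_1,\dots,a_{\rho(m)}\in\h^0(mM)$ with linearly independent restrictions to $V$. We claim that the products
\[
a_h\,g_i\,s_0^{\,j-|\beta|}s_1^{\beta_1}\cdots s_r^{\beta_r}\in\h^0(3mM),\qquad 1\leq h\leq\rho(m),\quad1\leq i\leq\ell,\quad|\beta|\leq j,
\]
are linearly independent over $k$.

Every nontrivial $k$-linear combination of the $a_h$ is a unit of $R$. So a nontrivial $k$-linear combination of the $a_hg_i$ does not lie in $I$: it is nonzero in $J_{i-1}/J_i$ for the smallest $i$ that occurs. On the other hand, $s_1,\dots,s_r$ is a regular sequence, so $\bigoplus_dI^d/I^{d+1}$ is a polynomial ring over $R/I$ in their classes. Looking at the terms of smallest $|\beta|$ in a relation proves the claim. Therefore
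\begin{equation}\label{eq:lower}
\dim\h^0(3mM)\geq\rho(m)\,\ell\binom{j+r}{r}\geq\rho(m)\frac{(\delta m)^r}{r!}.
\end{equation}

\emph{Comparison.} For multiples $m$ of $m_0$ we have $1\leq\rho(m)=O(m^{n-r})$. Hence $\rho(3m)\leq3^n\rho(m)$ for infinitely many $m$ of the form $3^im_0$. For these $m$, compare \eqref{eq:lower} with \eqref{eq:upper} at $3m$, divide by $m^r\rho(m)$, and let $m\to\infty$. The result is
\[
w(M;W)\geq\frac{\delta^r}{3^{n+r}\,r!\,e\,b^{r-1}} .
\]
The right-hand side does not depend on $M$, so $\varsigma(\xi;W)>0$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $W$ be a prime divisor containing a $k_0$-generic point, with $\varsigma(\xi;W)>0$. If $\lambda\in N^1(X)_{\bb R}$ is big on $W$, then $\lambda+t\xi$ is big for some $t>0$.
\end{lemma}

\begin{proof}
After subtracting a small ample class from $\lambda$ and rescaling, we may assume that $\lambda$ is the class of some $M\in\mathcal D$. By Kodaira's lemma, we may also assume that $\cO_X(M-A)|_W$ has a nonzero section. Apply Lemma \ref{lem:family} to $W$. Then $S$ is a smooth projective curve, and $F\cong W$ is an integral Cartier divisor on $X'$. By flat base change, $p^*(M-A)$ has a nonzero section on the generic fiber of $f$. Clearing poles along finitely many fibers shows that $p^*(M-A)+aF$ is pseudoeffective for some $a>0$.

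Let $0<\delta<\varsigma(\xi;W)$. For each $M'>\xi$, some nonzero section of some $mM'$ has order at least $\delta m$ along $W$, and its pullback has at least this order along $F$. Letting $M'$ tend to $\xi$, we see that $p^*\xi-\delta F$ is pseudoeffective. Thus
\[
p^*\Bigl(M+\frac a\delta\,\xi\Bigr)=p^*A+\bigl(p^*(M-A)+aF\bigr)+\frac a\delta\,(p^*\xi-\delta F)
\]
is big. Since $p$ is surjective and generically finite, $M+(a/\delta)\xi$ is big.
\end{proof}

\subsection{Proof of the bigness criterion}\label{subsec:proofbig}

For classes $\lambda_1,\dots,\lambda_q\in N^1(X)_{\bb R}$ on a proper scheme, we write $\Lambda$ for their span and set
\[
\|\alpha\|:=\max_i|\lambda_i\cdot\alpha|
\]
for a curve or curve class $\alpha$. We keep this notation after pulling back the $\lambda_i$. Theorem \ref{thm:B} is the case $q=1$ of the following.

\begin{theorem}\label{thm:big}
Let $X$ be a proper variety over an uncountable algebraically closed field. Then $\Lambda$ contains a big class if and only if $\inf_{C\ni x}\|C\|/\mult_xC>0$ for all $x$ outside a countable union of proper closed subsets.
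\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{lem:easy}. We prove sufficiency by induction on $n=\dim X$, the cases $n\leq1$ being clear. Both conditions are unchanged on passing to a birational model dominating $X$. So we may assume that $X$ is normal and projective, and use the notation of Section \ref{subsec:setup}.

Choose a $k_0$-generic point $x$ outside the given countable union, and a rational $\eps>0$ with $\|C\|\geq\eps\mult_xC$ for all $C\ni x$. Let $\pi\colon\widetilde X\to X$ be the blow-up of $x$, with exceptional divisor $E$. Every curve $C\subset\widetilde X$ not contained in $E$ satisfies $\|C\|\geq\eps\,(E\cdot C)$. By Lemma \ref{lem:density},
\begin{equation}\label{eq:dual}
\|\alpha\|\geq\eps\,(E\cdot\alpha)\qquad\text{for all }\alpha\in\Psef(\widetilde X)^\vee .
\end{equation}
Let $Q\subset\Lambda$ be the convex hull of the classes $\pm\lambda_i$. If the compact convex set $\pi^*Q-\eps E$ were disjoint from $\Psef(\widetilde X)$, some $\alpha\in\Psef(\widetilde X)^\vee$ would be negative on it, contrary to \eqref{eq:dual}. So there is $\xi\in\Lambda$ with $\pi^*\xi-\eps E$ pseudoeffective.

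For each $M>\xi$, the $\bb Q$-divisor $\pi^*M-\eps E$ is big. Thus $\xi$ is pseudoeffective and $\varsigma(\xi;x)\geq\eps$. Proposition \ref{prop:key} gives a prime divisor $W\ni x$ with $\varsigma(\xi;W)>0$. None of the excluded closed subsets contains $W$, so by induction some $\lambda\in\Lambda$ is big on $W$. By Lemma \ref{lem:lift}, $\lambda+t\xi\in\Lambda$ is big for some $t$.
\end{proof}

\begin{example}\label{ex:special}
Let $X$ be the blow-up of $\bb P^1\times\bb P^1$ at a point, with exceptional curve $E$. Let $F$ be the class of a ruling and $F'=F-E$ the strict transform of the fiber through the point. The divisor $L=F+E$ has degree zero on a general fiber, so it is neither big nor anti-big. Take $x\in F'\setminus E$. Then $L\cdot F'=1$, and every other curve through $x$ satisfies $L\cdot C\geq F'\cdot C\geq\mult_xC$. So positivity at one special point is not enough, even outside the base locus.
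\end{example}

\section{The curve criterion on proper schemes}\label{sec:curves}

We now deduce Theorem \ref{thm:A}, over any algebraically closed field $k$.

\subsection{An analogue of Seshadri's criterion}

\begin{theorem}\label{thm:seshadri}
Let $X$ be a proper scheme and $\lambda_1,\dots,\lambda_q\in N^1(X)_{\bb R}$, with span $\Lambda$. The following are equivalent.
\begin{enumerate}
\item For every subvariety $Z\subseteq X$, some class in $\Lambda$ is big on $Z$.
\item There is $\eps>0$ such that $\|C\|\geq\eps\mult_xC$ for every curve $C$ and every $x\in C$.
\end{enumerate}
If $k$ is uncountable, then $\eps$ may be allowed to depend on $x$. When (i) holds, for each $\eta\in N^1(X)_{\bb R}$ there is $c>0$ with $|\eta\cdot C|\leq c\|C\|$ for all curves $C$.
\end{theorem}

\begin{proof}
Assume (i). On each irreducible component of $X$, Lemma \ref{lem:easy} bounds $\mult_xC+|\eta\cdot C|$ by a multiple of $\|C\|$ for the curves not contained in some proper closed subset. Noetherian induction gives (ii) and the last assertion.

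If $k$ is uncountable and (ii) holds with $\eps$ depending on $x$, then Theorem \ref{thm:big}, applied to each $Z$, gives (i).

It remains to show that (ii) persists over an uncountable algebraically closed extension $k'/k$, since bigness can be tested over $k'$. A pointed curve $(C,x)$ in $X_{k'}$ spreads out to a family $\mathcal C\subseteq X\times\Spec R$ with a section, where $R\subset k'$ is a finitely generated $k$-algebra. Let $\mathcal I$ be the ideal of the section in $\mathcal C$. After inverting an element of $R$, the family is flat with geometrically integral fibers, and $\bigoplus_j\mathcal I^j/\mathcal I^{j+1}$ is flat over $R$ by generic flatness. The fiber over a $k$-point is then a pointed curve in $X$ with the same degrees and the same Hilbert--Samuel function as $(C,x)$. So $\|C\|\geq\eps\mult_xC$.
\end{proof}

\begin{corollary}\label{cor:seshadri}
Let $\cL_1,\dots,\cL_q$ be line bundles on a proper scheme $X$. The subgroup of $\Pic(X)$ that they span classically generates $\Perf(X)$ if and only if there is $\eps>0$ such that
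\[
\max_i|\cL_i\cdot C|\geq\eps\mult_xC
\]
for every curve $C\subseteq X$ and every $x\in C$.
\end{corollary}

\begin{proof}
Bigness on a subvariety is an open condition, so a real combination of the $\cL_i$ is big on it if and only if an integral combination is. Now combine Theorems \ref{thm:IO} and \ref{thm:seshadri}.
\end{proof}

Our proof of the pointwise variant needs very general points, and we have not settled the following case.

\begin{question}
May $\eps$ depend on the closed point $x$ in Theorem \ref{thm:seshadri} when $k=\overline{\bb Q}$ or $k=\overline{\bb F}_p$?
\end{question}

\subsection{An analogue of Kleiman's criterion}

Let $\TG(X)\subseteq N^1(X)_{\bb R}$ be the set of classes that are big or anti-big on every subvariety. A line bundle is $\otimes$-generating exactly when its class lies in $\TG(X)$. Let $\NZ(X)$ be the set of classes with nonzero degree on every curve.

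\begin{theorem}\label{thm:kleiman}
Let $X$ be a proper scheme.
\begin{enumerate}
\item Every $\xi\in\TG(X)$ has a neighborhood in $N^1(X)_{\bb R}$ consisting of classes that lie in $\TG(X)$ and have the same sign as $\xi$ on every curve.
\item If $\Perf(X)$ is generated by line bundles, then $\TG(X)$ is the interior of $\NZ(X)$. Otherwise $\TG(X)$ is empty.
\item If $\cA$ is ample, then $\xi\in\TG(X)$ if and only if $\inf_C|\xi\cdot C|/(\cA\cdot C)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Apply the last assertion of Theorem \ref{thm:seshadri} to $\Lambda=\bb R\xi$ and to each element of a basis of $N^1(X)_{\bb R}$. For all sufficiently small $\eta$ we get $|\eta\cdot C|\leq\frac12|\xi\cdot C|$ for every curve $C$. So $\xi+\eta$ has the same signs as $\xi$ and satisfies the Seshadri inequality with half the constant.

(ii) By (i), $\TG(X)$ lies in the interior of $\NZ(X)$. Also by (i), if $\TG(X)$ is nonempty then it contains the class of a line bundle, whose powers generate $\Perf(X)$.

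Suppose now that line bundles generate $\Perf(X)$. Since $\Perf(X)$ has a single classical generator \cite{BV03}, finitely many line bundles $\cL_1,\dots,\cL_q$ suffice. Take $\eps$ from Corollary \ref{cor:seshadri}. If $\xi$ is interior to $\NZ(X)$, there is $t>0$ with $\xi+s\cL_i\in\NZ(X)$ for all $i$ and $|s|\leq t$. Therefore
\[
|\xi\cdot C|\geq t\max_i|\cL_i\cdot C|\geq t\eps\mult_xC ,
\]
and $\xi\in\TG(X)$ by Theorem \ref{thm:seshadri}.

(iii) Necessity is the last assertion of Theorem \ref{thm:seshadri}. Sufficiency holds because $\cA$ satisfies the Seshadri inequality.
\end{proof}

If $X$ is a normal $\bb Q$-factorial variety, the complement of each nonempty affine open subset is the support of an effective Cartier divisor. A finite affine cover and Theorem \ref{thm:IO} then show that line bundles generate $\Perf(X)$. This completes the proof of Theorem \ref{thm:A}. Part (i) also shows that the subset of $\TG(X)$ with a prescribed sign on each positive-dimensional subvariety is open; compare \cite[Question 4.15]{IO25}.

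\section{Varieties with a group action}\label{sec:groups}

In this section, we prove Theorem \ref{thm:C}. Varieties need not be proper, and $G$ is a connected linear algebraic group with Borel subgroup $B$. We use two results of Sumihiro \cite{Sum74}; see also \cite{Bri18}. On a normal $G$-variety, every line bundle has a positive power that is $G$-linearizable. Every $G$-variety is the image of a normal quasi-projective $G$-variety under an equivariant proper birational morphism.

\subsection{The criterion on invariant subvarieties}

\begin{theorem}\label{thm:invariant}
A line bundle $\cL$ on a $G$-variety $X$ is $\otimes$-generating if and only if it is big or anti-big on every $G$-stable subvariety.
\end{theorem}

\begin{proof}
Necessity is part of Theorem \ref{thm:IO}. For sufficiency, we use induction on $\dim X$. The hypothesis passes to the normalization, whose $G$-stable subvarieties are finite over $G$-stable subvarieties of $X$. By Theorem \ref{thm:IO}, we may thus assume that $X$ is normal and $\cL$ is $G$-linearized.

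Let $U$ be the union of all affine open sets of the form $X_s$, where $s$ is a section of a nonzero power of $\cL$. It is nonempty by hypothesis, and it is $G$-stable because $gX_s=X_{gs}$. On a subvariety meeting $U$, the line bundle $\cL$ is big or anti-big by definition. Any other subvariety lies in an irreducible component of $X\setminus U$. Such a component is $G$-stable, so $\cL$ is $\otimes$-generating on it by induction. We conclude by Theorem \ref{thm:IO}.
\end{proof}

\subsection{Rational curves through a dense solvable orbit}

The linear algebra in this subsection follows \cite[Proposition 4.2]{IZZ26}. The toric morphism used there to produce a curve is replaced by the following approximation lemma.

\begin{lemma}\label{lem:approx}
Let $B$ be a connected solvable linear algebraic group and $p_1,\dots,p_l\in\bb A^1$ distinct points. Set $R_j=k[[t-p_j]]$, with fraction field $K_j$. Let $b_j\in B(K_j)$ satisfy $\sum_j\ord\chi(b_j)=0$ for every character $\chi$ of $B$. Then there is a morphism $\beta\colon\bb P^1\setminus\{p_1,\dots,p_l\}\to B$ with $\beta\in B(R_j)\,b_j$ for all $j$.
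\end{lemma}

\begin{proof}
We may multiply each $b_j$ on the left by an element of $B(R_j)$, and all the $b_j$ on the right by one morphism $\bb P^1\setminus\{p_1,\dots,p_l\}\to B$. The goal is to reach $b_j=1$ for all $j$.

Write $B=T\ltimes B_u$, and let $\mu_j$ be the cocharacter of $T$ with $\langle\chi,\mu_j\rangle=\ord\chi(b_j)$. Since $\sum\mu_j=0$, the map $\prod_j\mu_j(t-p_j)$ is regular at infinity. Dividing by it on the right and multiplying on the left by elements of $T(R_j)$, we arrange $b_j\in B_u(K_j)$.

Choose a chain of closed normal subgroups $B_u=U_0\supset U_1\supset\dots\supset1$ with quotients $\bb G_a$. Each projection $U_i\to\bb G_a$ has a section $\sigma$ as a morphism of varieties. Suppose that $b_j\in U_i(K_j)$ for all $j$, and let $g\in k(t)$ be the sum of the polar parts of their images in $\bb G_a(K_j)$. The image $h_j$ of $b_j\sigma(g)^{-1}$ lies in $R_j$, and $\sigma(h_j)^{-1}b_j\sigma(g)^{-1}\in U_{i+1}(K_j)$. Induction on $i$ finishes the proof.
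\end{proof}

\begin{prop}\label{prop:rational}
Let a connected solvable linear algebraic group $B$ act on a normal variety $Z$ with a dense orbit $O$. If $\cL$ is neither big nor anti-big, then there is a nonconstant morphism $\varphi\colon\bb P^1\to Z$ with $\varphi^*\cL$ trivial.
\end{prop}

\begin{proof}
By \cite{Ros63}, $O$ is a product of a torus and an affine space. So $O$ is affine, its complement is a union of prime divisors $D_1,\dots,D_s$, and $\cL\cong\cO_Z(\sum a_iD_i)$ for some integers $a_i$. We have $s\geq1$, as $\cL$ is not big. Fix $z\in O$, and let $M$ be the group of characters $\chi$ of $B$ for which $f_\chi(bz)=\chi(b)$ defines a unit $f_\chi$ on $O$.

Consider the subspace of $\bb Q^s$ spanned by $(a_i)_i$ and the vectors $(\ord_{D_i}f_\chi)_i$. Suppose that it contained a vector with positive entries. Then it would contain one of the form $(ma_i+\ord_{D_i}f_\chi)_i$ with $0\neq m\in\bb Z$ and $\chi\in M$. This would be the divisor of a section of $\cL^{\otimes m}$ with non-vanishing locus $O$, contrary to the hypothesis. By Farkas' lemma, there are integers $c_i\geq0$, not all zero, with
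\begin{equation}\label{eq:balance}
\sum_ic_ia_i=0,\qquad\sum_ic_i\ord_{D_i}f_\chi=0\quad\text{for all }\chi\in M.
\end{equation}

For each $i$, choose an arc $\gamma_i\colon\Spec k[[t]]\to Z$ with generic point in $O$, centered at a smooth point of $Z$ that lies on $D_i$ and on no other $D_j$. After a finite extension of $k((t))$, we may assume that $\gamma_i=b_iz$ with $b_i\in B(k((t)))$. Let $e_i>0$ be the order of contact of $\gamma_i$ with $D_i$. Rescale the $c_i$ so that $e_i\mid c_i$, and form a list containing $c_i/e_i$ copies of each $b_i$.

Summing $\ord\chi(b)$ over the list defines a cocharacter $\mu$ of $B/B_u$, which vanishes on $M$ by \eqref{eq:balance}. Let $H$ be the identity component of the reduced stabilizer of $z$. Every character trivial on $H$ has a positive multiple in $M$, so $\mu$ takes values in the image of $H$. After rescaling the $c_i$ again, $-\mu$ lifts to a cocharacter $h$ of $H$. Append $h(t)$ to the list; the corresponding arc $h(t)z=z$ is constant.

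Place the members of the list at distinct points $p_j\in\bb A^1$, and take $\beta$ from Lemma \ref{lem:approx}. Near each $p_j$, the map $\varphi=\beta z$ is a translate of the corresponding arc by an element of $B(R_j)$. So $\varphi$ extends to a morphism from $\bb P^1$ to the smooth locus of $Z$. Since the $D_i$ are $B$-stable, the orders of contact are unchanged, and $\deg\varphi^*D_i=c_i$. Hence $\varphi$ is nonconstant and $\deg\varphi^*\cL=\sum c_ia_i=0$.
\end{proof}

\subsection{Unirational varieties of complexity at most one}

For reductive $G$, a theorem of Knop \cite{Kno93} says that a normal unirational $G$-variety of complexity at most one has a finitely generated ring of regular functions. Mori theory for projective varieties in this class is due to Brion and Knop \cite{BK94}.

\begin{lemma}\label{lem:stable}
Let $G$ be reductive and $X$ a normal unirational $G$-variety of complexity at most one. Then every $G$-stable subvariety $Z\subseteq X$ is unirational of complexity at most one.
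\end{lemma}

\begin{proof}
By L\"uroth's theorem, $k(X)^B$ is $k$ or a rational function field in one variable. We show the same for $k(Z)^B$. By \cite[Lemma 5.1]{Tim06}, for each $g\in k(Z)^B$ there is a power $q$ of the characteristic exponent such that $g^q$ lifts to $R:=\cO_{X,Z}\cap k(X)^B$. If $g$ is nonconstant and $\tilde g$ is such a lift, then $k(\tilde g)\subseteq R$. The domain $R$ is algebraic over $k(\tilde g)$, so it is a field and embeds in $k(Z)$. As $k(Z)^B$ is a finitely generated field, $(k(Z)^B)^q$ embeds in $k(X)^B$ for some $q$. By L\"uroth's theorem again, $(k(Z)^B)^q=k(u)$, and $k(Z)^B=k(u^{1/q})$.

The rational quotient of $Z$ by $B$ is therefore a point or $\bb P^1$. It has a rational section by Rosenlicht's cross-section theorem for connected solvable groups \cite[Theorem 10]{Ros56}. Thus the rational variety $B\times\bb P^1$ dominates $Z$.
\end{proof}

\begin{prop}\label{prop:torsion}
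Let $G$ be reductive and $Z$ a unirational $G$-variety of complexity at most one. If $\cL$ is neither big nor anti-big, then $\cL$ is torsion on the normalization of some complete curve in $Z$.
\end{prop}

\begin{proof}
Let $n=\dim Z$. Choose an equivariant proper birational morphism $Z'\to Z$ with $Z'$ normal and quasi-projective, and an ample line bundle $\cA$ on $Z'$. The pullback of $\cL$, which we denote by the same letter, is neither big nor anti-big. After taking powers, $\cL$ and $\cA$ are $G$-linearized. The $\bb G_m^2$-torsor over $Z'$ that they define is a normal unirational $(G\times\bb G_m^2)$-variety of complexity at most one. By Knop's theorem, $\bigoplus_{a,b\in\bb Z}\h^0(Z',\cL^{\otimes a}\otimes\cA^{\otimes b})$ is finitely generated. So is its part with $b\geq0$, namely
\[
R=\bigoplus_{b\geq0}\h^0(Y,\cA^{\otimes b}),\qquad\text{where}\quad Y=\Spec_{Z'}\bigoplus_{a\in\bb Z}\cL^{\otimes a}.
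\]

Since $\cA$ is ample on $Y$, the variety $Y$ is open in the normal variety $P=\Proj R$. The complement has codimension at least two. Indeed, if it contained a prime divisor $D$, then for large divisible $b$ the line bundle $\cO_P(b)$ would have a rational section with poles exactly along $D$. That section would be regular on $Y$, hence belong to $R_b$, and hence be regular on $P$.

Next, $\dim R_0\leq n$. Suppose instead that $R_0=\bigoplus_a\h^0(Z',\cL^{\otimes a})$ has transcendence degree $n+1$. Then it contains a nonzero homogeneous element $s$ of degree $a\neq0$, and the degree zero part of $R_0[1/s]$ has transcendence degree $n$. This gives a dominant generically finite morphism $Z'_s\to\bb A^n$, so $\cL^{\otimes a}$ is big by Section \ref{subsec:IO}, a contradiction.

Thus a general fiber of the projective morphism $P\to\Spec R_0$ has pure dimension $d\geq1$ and meets $P\setminus Y$ in dimension at most $d-2$. Cutting it by $d-1$ general hyperplanes gives a complete curve $C\subset Y$, which we may take to meet the preimage of the locus where $Z'\to Z$ is an isomorphism. As $Y\to Z'$ is affine, the image of $C$ in $Z$ is a curve. A power of the original line bundle is trivial on $Y$, and so on $C$. Taking norms shows that it is torsion on the normalization of the image.
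\end{proof}

\begin{theorem}\label{thm:complexity}
Let $X$ be a $G$-variety. Suppose that (a) $B$ has finitely many orbits on $X$, or (b) $G$ is reductive and $X$ is unirational of complexity at most one. For a line bundle $\cL$ on $X$, the following are equivalent.
\begin{enumerate}
\item $\cL$ is $\otimes$-generating.
\item $\cL$ has nonzero degree on every complete curve in $X$.
\item $\cL$ is nowhere torsion.
\end{enumerate}
In case (a), it suffices to require (ii) for rational curves.
\end{theorem}

\begin{proof}
Theorem \ref{thm:IO} shows that (i) implies (ii), which clearly implies (iii). Suppose that (i) fails. By Theorem \ref{thm:IO}, it also fails on the normalization, so we may assume that $X$ is normal. Theorem \ref{thm:invariant} gives a $G$-stable subvariety $Z$ on which $\cL$ is neither big nor anti-big.

In case (a), $Z$ has a dense $B$-orbit. Proposition \ref{prop:rational}, applied to the normalization of $Z$, gives a finite morphism $\bb P^1\to X$ under which $\cL$ becomes trivial. In case (b), Lemma \ref{lem:stable} and Proposition \ref{prop:torsion} show that (iii) fails.
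\end{proof}

\section{Examples and non-existence}\label{sec:examples}

\subsection{Sharpness of the curve criteria}\label{subsec:sharp}

In this subsection, $k=\bb C$. Each example gives a line bundle that has nonzero degree on every curve but is not $\otimes$-generating.

\begin{example}[Complexity one, not unirational]
This is a variation on the non-projective normal surfaces of \cite{Sch99}. Let $\Gamma$ be an elliptic curve with points $p,q,r$ whose classes are linearly independent in $\Pic(\Gamma)$. The ruled surface $\bb P(\cO_\Gamma\oplus\cO_\Gamma(r))$ has a $\bb G_m$-action fixing two disjoint sections, of self-intersection $1$ and $-1$. Let $X$ be the blow-up of the points of the first section over $p$ and $q$. The strict transforms $S_0,S_\infty$ of the sections both have self-intersection $-1$. So $\cL=\cO_X(S_0+S_\infty)$ is neither big nor anti-big, and it has degree $-1$ on each of them.

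Every other curve $C$ meets $S_0\cup S_\infty$, and so has positive degree. This is clear for components of fibers. If $C$ dominated $\Gamma$ and missed both sections, then $\cO_\Gamma(r)$ would become trivial on the normalization of $C$ away from the points over $p$ and $q$. Taking norms would give a relation among $p,q,r$.

The surface $X\setminus(S_0\cup S_\infty)$ has no complete curves and only constant regular functions. Its structure sheaf is not $\otimes$-generating, so properness cannot be dropped from Theorem \ref{thm:A}.
\end{example}

\begin{example}[Rational, complexity two]
Let $X$ be the blow-up of $\bb P^2$ at sixteen very general points, with the trivial group action. By Nagata's theorem \cite{Nag59}, $4H-\sum E_i$ has positive degree on every curve. Its self-intersection is zero, so it is not big.
\end{example}

The proof of Proposition \ref{prop:torsion} rests on finite generation, which might suggest that Theorem \ref{thm:complexity} holds for all Mori dream spaces \cite{HK00}. It does not.

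\begin{example}[A Mori dream threefold]
Let $\Gamma=\{q_1=q_2=q_3=0\}\subset\bb P^4$ be a smooth complete intersection of quadrics, a curve of genus $5$. By Mumford's example \cite[Chapter I, \S10]{Har70}, there is a vector bundle $\cV$ on $\Gamma$ of rank two and degree zero such that $\cO_{\bb P(\cV)}(1)$ has positive degree on every curve. After a twist, $\det\cV$ is trivial. For $c\gg0$, three general sections generate $\cV(c+2)$. With $d=2c+6$, we get an exact sequence
\[
0\to\cO_\Gamma(-d)\xrightarrow{(g_1,g_2,g_3)}\cO_\Gamma(-2)^{\oplus3}\to\cV(c)\to0 .
\]
Lift the $g_i$ to general forms of degree $d-2$, and let $Y=\{\sum g_iq_i=0\}$. This hypersurface is smooth along $\Gamma$ because the $g_i$ have no common zero there, and elsewhere by Bertini's theorem. The conormal bundle of $\Gamma$ in $Y$ is $\cV(c)$.

Let $X$ be the blow-up of $Y$ along $\Gamma$, with exceptional divisor $E\cong\bb P(\cV)$ and hyperplane class $H$. By the Lefschetz theorem, $\Pic(X)=\bb ZH\oplus\bb ZE$. The divisors $H$ and $2H-E$ are base point free. The first contracts $E$, and the second maps $X$ to $\bb P^2$. They therefore span both the nef cone and the movable cone, and $X$ is a Mori dream space.

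The line bundle $\cL=\cO_X(cH+E)$ has positive degree on the curves not contained in $E$. Its restriction to $E$ is $\cO_{\bb P(\cV)}(-1)$, which has negative degree on every curve and self-intersection zero. So $\cL|_E$ is neither big nor anti-big.
\end{example}

\subsection{A toric fourfold of Picard number four}

The fourfold of Picard number $5$ with no $\otimes$-generating line bundle in \cite[\S5.2]{IZZ26} is the product of $\bb P^1$ with the non-projective threefold of Miyake and Oda \cite{Oda78}. We use instead Ewald's canonical extension \cite{Ewa86} of that threefold, which does not raise the Picard number.

\begin{construction}\label{con:fan}
Let $a_1,a_2,a_3$ be a basis of $\bb Z^3$, with indices taken modulo $3$. Set $o=-a_1-a_2-a_3$ and $b_i=o+a_i$. The fan $\Delta$ of the Miyake--Oda threefold is the smooth complete fan with the ten maximal cones
\[
\langle a_1,a_2,a_3\rangle,\qquad\langle a_i,a_{i+1},b_i\rangle,\qquad\langle a_{i+1},b_i,b_{i+1}\rangle,\qquad\langle o,b_i,b_{i+1}\rangle .
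\]
In $\bb Z^3\oplus\bb Z$, set $v_1=(o,-1)$ and $v_2=(0,1)$. The cones $\langle\sigma,v_j\rangle$, for $\sigma$ maximal in $\Delta$ and $j=1,2$, define a smooth complete fan. Since $o=v_1+v_2$, this fan is the star subdivision at $o$ of a smooth complete fan $\Sigma$. The maximal cones of $\Sigma$ are the $\langle\sigma,v_j\rangle$ with $o\notin\sigma$ and the three cones $\langle v_1,v_2,b_i,b_{i+1}\rangle$. It has eight rays.
\end{construction}

\begin{theorem}\label{thm:fourfold}
The smooth proper toric fourfold $X_\Sigma$ of Construction \ref{con:fan} has Picard number $4$ and has no $\otimes$-generating line bundle. Every smooth proper toric variety of smaller dimension or smaller Picard number has one.
\end{theorem}

\begin{proof}
Write $u_\rho$ for the primitive generator of a ray $\rho$ and $D_\rho$ for its divisor. Suppose that $\sum c_\rho D_\rho$ is $\otimes$-generating. Call a ray \emph{adjacent} to a cone $\tau$ if it is not in $\tau$ but lies in a cone containing $\tau$. By \cite[Theorem 1.1]{IZZ26}, for each $\tau\in\Sigma$ there are a sign $\epsilon_\tau$ and a linear form $m_\tau$ such that $c_\rho+m_\tau(u_\rho)$ is zero for the rays of $\tau$ and has sign $\epsilon_\tau$ for the adjacent rays.

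Call a nonzero relation $\sum\lambda_\rho u_\rho=0$ \emph{$\tau$-admissible} if it involves only rays of $\tau$ and adjacent rays, and its coefficients at the adjacent rays are nonnegative. At least one of these coefficients is then positive, because $\tau$ is simplicial. So the \emph{degree}
\[
\sum_\rho\lambda_\rho c_\rho=\sum_\rho\lambda_\rho\bigl(c_\rho+m_\tau(u_\rho)\bigr)
\]
of a $\tau$-admissible relation is nonzero with sign $\epsilon_\tau$. Consider the relations
\begin{align*}
P_i&\colon\ a_i+a_{i+1}+b_{i+2}=0,\\
Q_i&\colon\ a_i+v_1+v_2-b_i=0,\\
R_i&\colon\ a_i+b_{i+1}-a_{i+1}-b_i=0 .
\end{align*}
All three $P_i$ are admissible for the zero cone. Both $P_i$ and $Q_i$ are admissible for $\langle b_i\rangle$. Both $Q_i$ and $R_i$ are admissible for $\langle a_{i+1},b_i\rangle$. Hence $R_1,R_2,R_3$ have nonzero degrees of the same sign. This is impossible, since $R_1+R_2+R_3$ is the zero relation.

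For the last assertion, dimension at most three is covered by \cite[Proposition 5.1]{IZZ26}, and smooth proper toric varieties of Picard number at most three are projective \cite{KS91}.
\end{proof}

\begin{thebibliography}{ELMNP09}

\bibitem[AI20]{AI20} F.~Ambro and A.~Ito, \emph{Successive minima of line bundles}, Adv. Math. \textbf{365} (2020); arXiv:1901.09341.

\bibitem[BV03]{BV03} A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem[BDPP13]{BDPP13} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[BFJ09]{BFJ09} S.~Boucksom, C.~Favre and M.~Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. \textbf{18} (2009), 279--308.

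\bibitem[Bri18]{Bri18} M.~Brion, \emph{Linearization of algebraic group actions}, in Handbook of Group Actions, Vol.~IV, International Press, 2018.

\bibitem[BK94]{BK94} M.~Brion and F.~Knop, \emph{Contractions and flips for varieties with group action of small complexity}, J. Math. Sci. Univ. Tokyo \textbf{1} (1994), 641--655.

\bibitem[Cut15]{Cut15} S.~D.~Cutkosky, \emph{Teissier's problem on inequalities of nef divisors}, J. Algebra Appl. \textbf{14} (2015); arXiv:1304.1218.

\bibitem[EKL95]{EKL95} L.~Ein, O.~K\"uchle and R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem[ELMNP09]{ELMNP09} L.~Ein, R.~Lazarsfeld, M.~Musta\c{t}\u{a}, M.~Nakamaye and M.~Popa, \emph{Restricted volumes and base loci of linear series}, Amer. J. Math. \textbf{131} (2009), 607--651.

\bibitem[Ewa86]{Ewa86} G.~Ewald, \emph{Spherical complexes and nonprojective toric varieties}, Discrete Comput. Geom. \textbf{1} (1986), 115--122.

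\bibitem[Har70]{Har70} R.~Hartshorne, \emph{Ample Subvarieties of Algebraic Varieties}, Lecture Notes in Math. 156, Springer, 1970.

\bibitem[HK00]{HK00} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem[Ito25]{Ito25} D.~Ito, \emph{Polarizations on a triangulated category}, preprint, 2025.

\bibitem[IO25]{IO25} D.~Ito and N.~Olander, \emph{A derived category analogue of the Nakai--Moishezon criterion}, arXiv:2507.17681.

\bibitem[IO26]{IO26} D.~Ito and N.~Olander, \emph{Bondal--Orlov reconstruction for tame stacks with trivial generic stabilizer}, arXiv:2609.28867.

\bibitem[IZZ26]{IZZ26} D.~Ito, M.~R.~Zeng and X.~Zeng, \emph{Tensor-generating line bundles on toric varieties}, arXiv:2610.22279.

\bibitem[KS91]{KS91} P.~Kleinschmidt and B.~Sturmfels, \emph{Smooth toric varieties with small Picard number are projective}, Topology \textbf{30} (1991), 289--299.

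\bibitem[Kno93]{Kno93} F.~Knop, \emph{\"Uber Hilberts vierzehntes Problem f\"ur Variet\"aten mit Kompliziertheit eins}, Math. Z. \textbf{213} (1993), 33--36.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem[LM09]{LM09} R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 783--835.

\bibitem[Leh13]{Leh13} B.~Lehmann, \emph{Comparing numerical dimensions}, Algebra Number Theory \textbf{7} (2013), 1065--1100.

\bibitem[LX19]{LX19} B.~Lehmann and J.~Xiao, \emph{Positivity functions for curves on algebraic varieties}, Algebra Number Theory \textbf{13} (2019); arXiv:1607.05337.

\bibitem[Nag59]{Nag59} M.~Nagata, \emph{On the 14-th problem of Hilbert}, Amer. J. Math. \textbf{81} (1959), 766--772.

\bibitem[Nak03]{Nak03} M.~Nakamaye, \emph{Base loci of linear series are numerically determined}, Trans. Amer. Math. Soc. \textbf{355} (2003), 551--566.

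\bibitem[Oda78]{Oda78} T.~Oda, \emph{Torus Embeddings and Applications} (based on joint work with K.~Miyake), Tata Institute of Fundamental Research, 1978.

\bibitem[Ros56]{Ros56} M.~Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. \textbf{78} (1956), 401--443.

\bibitem[Ros63]{Ros63} M.~Rosenlicht, \emph{Questions of rationality for solvable algebraic groups over nonperfect fields}, Ann. Mat. Pura Appl. \textbf{61} (1963), 97--120.

\bibitem[Sch99]{Sch99} S.~Schr\"oer, \emph{On non-projective normal surfaces}, Manuscripta Math. \textbf{100} (1999), 317--321.

\bibitem[Sum74]{Sum74} H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\bibitem[Tim06]{Tim06} D.~A.~Timashev, \emph{Homogeneous spaces and equivariant embeddings}, arXiv:math/0602228.

\end{thebibliography}
\end{document}
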